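\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\GG}{\mathbf G}
\newcommand{\IIi}{${\textrm{II}}_1$ }
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ce}[2]{\mathbb E_{#1}(#2)}
\newcommand{\nm}[1]{\left\|{#1}\right\|}
\newcommand{\VN}[1]{\mathcal L(#1)}
\newcommand{\vnotimes}{\mathbin{\overline{\otimes}}}
\newcommand{\Normo}[2]{\mathcal N^{#2}(#1)}
\newcommand{\NormN}[2]{\mathcal N_{#2}(#1)}
\newcommand{\Unit}[1]{\mathcal U(#1)}
\newcommand{\Cent}[1]{\mathcal Z(#1)}

\title{The normalising towers of masas}
\author{Claude}
\date{Autonomous unpublished manuscript}

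\begin{document}
\maketitle
\begin{abstract}
Starting from a masa in a \IIi factor and repeatedly adjoining normalisers gives a transfinite chain of algebras, each step of which carries a measured groupoid. For semi-regular masas the groupoids above the first step are groups, and White and Wiggins realised every sequence of non-trivial countable amenable groups, of countable length, in the hyperfinite \IIi factor $R$. We remove the assumptions of semi-regularity and amenability and determine exactly which sequences of groupoids occur. There is one obstruction, expressed through the masses of atoms. The sequences occurring in $R$ are the unobstructed amenable ones, and each of these is realised by a continuum of non-conjugate masas in every separable \IIi factor. We also decide when the chain can be made to pass through a given irreducible hyperfinite subfactor.
\end{abstract}

\section{Introduction}\label{Intro}
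Dixmier \cite{Dixmier} proposed to distinguish maximal abelian self-adjoint subalgebras (masas) $A$ of a \IIi factor $M$ through the group $\NormN{A}{M}$ of unitaries $u\in M$ with $uAu^*=A$. Tauer \cite{Tauer} iterated this construction, and White and Wiggins \cite{WW} continued it through the ordinals by putting
$$
\Normo{A}{0}=A,\qquad \Normo{A}{\beta+1}=\NormN{\Normo{A}{\beta}}{M}'',\qquad \Normo{A}{\lambda}=\Big(\bigcup_{\beta<\lambda}\Normo{A}{\beta}\Big)''
$$
for limit ordinals $\lambda$. The \emph{length} of $A$ is the ordinal at which the chain becomes constant. It is countable when $M$ is separable.

If $\Normo{A}{1}$ is a factor, as it is for a semi-regular masa, then so are all later terms, and each $\beta\geq1$ gives a group $G_\beta=\NormN{\Normo{A}{\beta}}{M}/\Unit{\Normo{A}{\beta}}$. The main theorem of \cite{WW} states that any non-trivial countable amenable groups $(G_\beta)_{1\leq\beta<\alpha}$, with $\alpha>1$ countable, come from a masa in the hyperfinite \IIi factor $R$ with $\Normo{A}{\alpha}=R$. Jones and Popa \cite{JP} had treated $\alpha=2$. Two later theorems of Popa bear on other factors. Each irreducible hyperfinite subfactor of a separable \IIi factor $M$ equals $\Normo{A}{1}$ for some masa $A$ of $M$ \cite[Theorem 0.1]{Popa.Masas}. Also, $M$ contains a mixing copy of $R$ \cite{Popa.Coarse}, through which the examples of \cite{WW} can be transplanted to $M$.

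For a general masa the algebras $\Normo{A}{\beta}$ have centres. They still contain their relative commutants, so the regular inclusion $\Normo{A}{\beta}\subset\Normo{A}{\beta+1}$ has an associated discrete probability measure preserving (pmp) groupoid $\G_\beta$. Popa, Shlyakhtenko and Vaes \cite{PSV} showed that this groupoid classifies a single such inclusion of hyperfinite type \IIi algebras. Our purpose is to find out how these inclusions can be stacked. The centres and groupoids of a masa of length $\alpha>1$ form an object of the following kind, which we call the \emph{tower} of the masa.

\begin{dfn}
Let $\alpha>1$ be a countable ordinal. A \emph{tower} $\GG$ of length $\alpha$ consists of a decreasing family of abelian algebras $Z_\beta=L^\infty(X_\beta,\mu_\beta)$, $1\leq\beta\leq\alpha$, on standard probability spaces and with trace-preserving inclusions, together with discrete pmp groupoids $\G_\beta\neq X_\beta$ with unit spaces $X_\beta$, $1\leq\beta<\alpha$. We require that $Z_{\beta+1}$ is the algebra of $\G_\beta$-invariant functions, and that $Z_\lambda=\bigcap_{\beta<\lambda}Z_\beta$ for limit ordinals $\lambda$. The tower is \emph{amenable} if every $\G_\beta$ is.
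\end{dfn}

Unlike groups, the groupoids cannot be chosen freely. Let $F_\beta\subset X_\beta$ be the set of points with finite $\G_\beta$-orbit and trivial isotropy group. For $\beta<\gamma$ disintegrate $\mu_\beta=\int\mu_{\beta,x}\,d\mu_\gamma(x)$ over the factor map $X_\beta\rightarrow X_\gamma$, and for $x\in X_\gamma$ let
$$
W_\beta(x)=\{\mu_{\beta,x}(\{y\}):y\in F_\beta\}\setminus\{0\}.
$$
This countable subset of $(0,1]$ lists the masses of the atoms of $F_\beta$ lying above $x$. We write $s$ and $t$ for the source and target maps of a groupoid.

\begin{dfn}
A tower is \emph{admissible} if, whenever $1\leq\beta<\gamma<\alpha$,
\begin{equation}\label{Intro.Adm}
W_\beta(s(g))\cap W_\beta(t(g))=\emptyset\quad\textrm{for almost every }g\in\G_\gamma\setminus X_\gamma.
\end{equation}
\end{dfn}

\begin{thm}\label{Intro.Main}
Let $\GG$ be a tower of countable length $\alpha>1$.
\begin{enumerate}[(i)]
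\item $\GG$ is the tower of a masa in some separable \IIi factor if and only if it is admissible.
\item $\GG$ is the tower of a masa in $R$ if and only if it is admissible and amenable.
\item If $\GG$ is admissible and amenable, then every separable \IIi factor contains masas $(A_\rho)_{0<\rho<1}$ of length $\alpha$ with tower $\GG$, no two of which are conjugate by an automorphism.
\end{enumerate}
\end{thm}

Part (ii) also holds with a free group factor in place of $R$, because strong solidity \cite{OP} makes every $\Normo{A}{\beta}$ hyperfinite there. We can also prescribe the algebra $\Normo{A}{\alpha}$. Recall that $P\subset M$ is singular if $\NormN{P}{M}\subset P$; this includes $P=M$.

\begin{thm}\label{Intro.Top}
Let $P$ be an irreducible hyperfinite subfactor of a separable \IIi factor $M$, and let $\GG$ be an admissible amenable tower of length $\alpha$ with $Z_\alpha=\mathbb C$. There is a masa $A$ in $M$ with $\Normo{A}{\alpha}=P$ whose tower begins with $\GG$ if and only if $P$ is singular in $M$ or no $F_\beta$ contains an atom of $\mu_\beta$. In that case there is a continuum of pairwise non-conjugate such masas.
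\end{thm}

For a tower of groups each $F_\beta$ is empty. Theorem \ref{Intro.Top} then applies to every $P\subset M$, and its existence statement for $P=M=R$ is the theorem of \cite{WW}. At the other extreme, take $X_\beta=\prod_{\beta\leq\delta<\alpha}\mathbb T$ and let $\G_\beta$ come from an irrational rotation of coordinate $\beta$. This gives masas with $\Normo{A}{\alpha}=R$ for which every earlier term has diffuse centre.

Finite equivalence relations already illustrate the obstruction. Let $X_1$ have three points of masses $\frac14,\frac14,\frac12$, let $\G_1$ join the first two, and let $\G_2$ join the two resulting classes. This tower is admissible, whereas the one which joins four equal points in pairs and then joins the pairs is not. It is not enough to test consecutive levels. Let $\G_3$ join two points, with $2$ and $3$ points of $X_2$ above them, and let these have $1,3$ and $1,2,3$ points of $X_1$ above them respectively. Then (\ref{Intro.Adm}) fails only for $(\beta,\gamma)=(1,3)$, where the mass $\frac16$ appears on both sides.

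Section \ref{Obs} shows that admissibility is necessary. Sections \ref{Wreath} and \ref{Masa} construct algebras and masas from a tower, by carrying the iterated wreath product of \cite{WW} over to fields of factors. In section \ref{Norm} we compute their normalisers and obtain Theorem \ref{Intro.Main}(i). Section \ref{Gen} describes the normalisers of a subalgebra in generic position and completes the proofs of both theorems. Section \ref{Zero} deals with the equivalence relation $\G_0$ of the first step $A\subset\Normo{A}{1}$.

\section{The obstruction}\label{Obs}
Apart from basic constructions, our von Neumann algebras carry a faithful normal tracial state $\tau$, and apart from ultrapowers they have separable predual. Inclusions are unital and preserve $\tau$. We write $\mathbb E_Q$ for the trace-preserving conditional expectation onto $Q$ and $\Cent{Q}$ for the centre of $Q$. We ignore null sets, identify measurable sets with projections, and use freely the equivalence of hyperfiniteness and injectivity \cite{Connes}.

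A \emph{partial normaliser} of $Q\subset M$ is a partial isometry $v\in M$ with $v^*v,vv^*\in\Cent{Q}$ and $vQv^*=Qvv^*$. It lies in $\NormN{Q}{M}''$. Indeed, it is a sum of partial normalisers whose two support projections are equal or orthogonal, and each of these is a cut-down of a normalising unitary.

We recall the following from \cite[Section 2]{PSV}. Suppose that $Q'\cap M\subset Q$ and put $N=\NormN{Q}{M}''$. The partial normalisers modulo $\Unit{Q}$ are the bisections (the sets on which $s$ and $t$ are injective) of a discrete pmp groupoid $\G$ over the spectrum of $\Cent{Q}$. For a partial normaliser $v$ we have $\ce{Q}{v}=zv$, where $z$ is the set of units in its bisection. The centre of $N$ consists of the $\G$-invariant functions. Conversely, let a pmp groupoid $\G$ act on a field of finite factors with direct integral $Q$, and suppose that the action is free, that is, outer on the isotropy groups. The crossed product $Q\rtimes\G$ is densely spanned by elements $bu_U$, with $b\in Q$ and $U$ a bisection. In it $Q$ is regular, has relative commutant $\Cent{Q}$ and has groupoid $\G$.

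If $N$ is hyperfinite then $\G$ is amenable, since a conditional expectation $\langle N,e_Q\rangle\rightarrow N$ restricts to an invariant mean on $L^\infty(\G)=Q'\cap\langle N,e_Q\rangle$. If $Q$ is hyperfinite and $\G$ is amenable then $Q\rtimes\G$ is hyperfinite, since by \cite{CFW} it is generated by the crossed product by the isotropy groups and one unitary normalising that algebra.

The first lemma is standard and goes back to Dye \cite{Dye}; see also \cite{FSWW}.

\begin{lem}\label{Obs.Cut}
Let $Q\subset B\subset M$ with $Q'\cap M\subset Q$. Let $v\in M$ be a partial isometry with $v^*v\in Q$, $q=vv^*\in Q$ and $vQv^*=qQq$. Then $\ce{B}{v}=zv$ for a projection $z\in\Cent{Q}$.
\begin{proof}
For $a\in qQq$ we have $a\ce{B}{v}=\ce{B}{v}v^*av$. Thus $c=\ce{B}{v}v^*$ lies in $(qQq)'\cap qMq=\Cent{Q}q$. Applying $\mathbb E_B$ to $\ce{B}{v}=cv$ gives $c=c^2$.
\end{proof}
\end{lem}

Given abelian algebras $Z\subset Y$, call a projection $p\in Y$ a \emph{$Z$-atom} if $Yp=Zp$. Such a set has at most one point in each fibre of the factor map, and $\ce{Z}{p}$ is the conditional mass of that point. By Rokhlin's theorem \cite{Rokhlin}, the points of positive conditional mass form a countable disjoint union of $Z$-atoms, and any projection $r\in Y$ disjoint from them has $Yr\cong Zr\vnotimes L^\infty[0,1]$ over $Zr$.

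\begin{dfn}
Let $Q\subset B\subset M$ with $Q'\cap B\subset Q$ and $B'\cap M\subset B$. A projection $p\in\Cent{Q}$ is \emph{saturated} in $B$ if $pBp=Qp$. A \emph{bridge} is a non-zero partial isometry $v\in M$ such that $p=v^*v$ and $q=vv^*$ are saturated, $vBv^*=qBq$ and $\ce{B}{v}=0$.
\end{dfn}

A bridge is a partial normaliser of $Q$, so its existence implies $\NormN{Q}{M}\not\subset B$. Saturation passes to subprojections in $\Cent{Q}$. Consequently, if $v\neq0$ is a partial normaliser of $Q$ with $\ce{B}{v}=0$, and $v^*v$ and $vv^*$ are sums of saturated projections, then some cut-down of $v$ is a bridge.

For the next two lemmas fix ordinals $1\leq\beta<\gamma$ and an increasing family $(B_\delta)_{\beta\leq\delta\leq\gamma}$ in which each limit term is generated by its predecessors. Assume that $B_\beta'\cap B_\gamma\subset B_\beta$ and that $B_{\delta+1}=\NormN{B_\delta}{B_\gamma}''$ for $\beta\leq\delta<\gamma$. We use the notation of the introduction for the centres and groupoids of this family.

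\begin{lem}\label{Obs.Sat}
A projection $p\in Z_\beta$ is saturated in $B_\gamma$ if and only if it is a $Z_\gamma$-atom contained in $F_\beta$.
\begin{proof}
If $pB_\gamma p=B_\beta p$, then taking centres gives $Z_\gamma p=Z_\beta p$. Moreover the restriction of $\G_\beta$ to $p$ consists of units. So the points of $p$ have trivial isotropy and $p$ meets each orbit at most once. As $\G_\beta$ is pmp, the orbits meeting $p$ are finite.

Conversely let $p\leq F_\beta$ be a $Z_\gamma$-atom. We prove that $pB_\delta p=B_\beta p$ for $\beta<\delta\leq\gamma$ by induction. Since $p$ is also a $Z_{\beta+1}$-atom, it meets each $\G_\beta$-orbit at most once. The restriction of $\G_\beta$ to $p$ therefore consists of units, which is the case $\delta=\beta+1$. Limit steps are immediate.

Suppose that the claim holds for some $\delta$ with $\beta<\delta<\gamma$, and take $w\in\NormN{B_\delta}{B_\gamma}$. It suffices to show that $pwp\in B_\delta$. The central support $\bar p$ of $p$ in $B_\delta$ satisfies $Z_\delta\bar p=Z_\gamma\bar p$. Hence $r=\bar p\,w^*\bar pw$ equals $z\bar p$ for a projection $z\in Z_\gamma$. As $w$ commutes with $z$, we have $wrw^*\leq z\bar p=r$, and so $wrw^*=r$. Thus $w$ induces an automorphism of $B_\delta r$ which fixes its centre $Z_\gamma r$. The projections $pr$ and $wprw^*$ then have the same centre-valued trace in $B_\delta$, so $bw$ commutes with $pr$ for some $b\in\Unit{B_\delta}$. Now $bwpr$ normalises $prB_\delta pr=B_\beta pr$, and therefore lies in $B_{\beta+1}\subset B_\delta$. It follows that $pwp=pwpr\in B_\delta$.
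\end{proof}
\end{lem}

\begin{lem}\label{Obs.Bridge}
Suppose also that $B_\gamma$ is regular in $M$, with $B_\gamma'\cap M\subset B_\gamma$ and groupoid $\G_\gamma$. Then $B_\beta\subset B_\gamma\subset M$ has no bridge if and only if (\ref{Intro.Adm}) holds.
\begin{proof}
Write $B=B_\gamma$ and $Z=Z_\gamma$. By Lemma \ref{Obs.Sat}, each non-zero value $\ce{Z}{p}(x)$ with $p$ saturated belongs to $W_\beta(x)$, and countably many saturated projections account for all of $W_\beta(x)$ in this way.

Suppose that (\ref{Intro.Adm}) fails. Then there are saturated $p,q$ and a non-null bisection $U$ containing no units such that $\ce{Z}{p}(s(g))=\ce{Z}{q}(t(g))>0$ for $g\in U$. Cut $p$ by $s(U)$ and $q$ by $t(U)$, and let $w$ be a partial normaliser of $B$ with bisection $U$. The projections $wpw^*$ and $q$ have the same centre-valued trace, so $bwpw^*b^*=q$ for some $b\in\Unit{B}$. Then $bwp$ is a bridge.

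Conversely let $v$ be a bridge. By regularity, $\ce{B}{vw^*}\neq0$ for some $w\in\NormN{B}{M}$. Lemma \ref{Obs.Cut}, with $Q=B$, gives $\ce{B}{vw^*}=zvw^*$ for a projection $z\in Z$. Replacing $v$ by the bridge $zv$, we have $v=bw$ for a partial isometry $b\in B$. With $p=v^*v$ and $q=vv^*$ this gives $\ce{Z}{q}=w\ce{Z}{p}w^*$. Consider the arrows in the bisection of $w$ whose targets lie in the support of $\ce{Z}{q}$. They are not units, because $b\ce{B}{w}=0$, and they violate (\ref{Intro.Adm}).
\end{proof}
\end{lem}

\begin{prop}\label{Obs.Nec}
The tower of any masa is admissible. The tower of a masa in $R$ is also amenable.
\begin{proof}
Put $B_\delta=\Normo{A}{\delta}$. For $\beta<\gamma$ all normalisers of $B_\beta$ lie in $B_\gamma$. Hence $B_\beta\subset B_\gamma\subset B_{\gamma+1}$ has no bridge, and Lemma \ref{Obs.Bridge} applies. Inside $R$ each $B_{\gamma+1}$ is hyperfinite.
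\end{proof}
\end{prop}

\section{Wreath products by groupoids}\label{Wreath}
Fix a tower $\GG$ of length $\alpha$. We shall build algebras $(B_\gamma)_{1\leq\gamma\leq\alpha}$ with centres $Z_\gamma$ such that $B_{\gamma+1}=B_\gamma\rtimes\G_\gamma$. The algebras $K_\gamma$, $L_\gamma$ and $B_\gamma$ below are modelled on the groups $K_\gamma$, $L_\gamma$ and $H_\gamma$ of \cite[Section 2]{WW}. For wreath products of pmp groupoids with a fixed base see \cite{TW}; here the base has to vary from leg to leg.

We define an increasing family $(K_\gamma)_{1\leq\gamma\leq\alpha}$ with $\Cent{K_\gamma}=Z_\gamma$, starting from $K_1=Z_1$. Given $K_\gamma$ with $\gamma<\alpha$, let $(K_\gamma(x))_{x\in X_\gamma}$ be its central decomposition and put
$$
N_\gamma(x)=\overline{\bigotimes_{g\in t^{-1}(x)}}\big(K_\gamma(s(g))\vnotimes R\big),\qquad N_\gamma=\int_{X_\gamma}^\oplus N_\gamma(x)\,d\mu_\gamma(x),
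$$
where $g$ runs through arrows of $\G_\gamma$. A partition of $\G_\gamma$ into countably many bisections makes this a measurable field of \IIi factors. An arrow $h$ defines an isomorphism $\sigma_h:N_\gamma(s(h))\rightarrow N_\gamma(t(h))$ by moving leg $g$ to leg $hg$.

Write $R$ as the infinite tensor product of copies of $M_2(\mathbb C)$, and fix a self-adjoint unitary $d\in M_2(\mathbb C)$ of trace zero. Its copies generate a Cartan masa $D\subset R$. Let $d_{g,n}$ be the copy of $d$ in position $n$ of leg $g$. If $h$ is a non-unit arrow with target $y$, then approximation by finite tensors gives
\begin{equation}\label{Wreath.Free}
\lim_n\nm{d_{y,n}b-bd_{h,n}}_2=\sqrt2\nm{b}_2,\qquad b\in N_\gamma(y).
\end{equation}
Since $d_{h,n}=\sigma_h(d_{s(h),n})$, the action $\sigma$ is free. Define $K_{\gamma+1}=N_\gamma\rtimes\G_\gamma$, which has centre $Z_{\gamma+1}$. We embed $K_\gamma$ in $N_\gamma$ using the unit leg $g=x$. Thus $N_\gamma(x)=K_\gamma(x)\vnotimes L_\gamma(x)$, where
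\begin{equation}\label{Wreath.L}
L_\gamma(x)=R\vnotimes\overline{\bigotimes_{g\in t^{-1}(x)\setminus\{x\}}}\big(K_\gamma(s(g))\vnotimes R\big).
\end{equation}
Let $L_\gamma\subset N_\gamma$ be the direct integral of these factors. At a limit ordinal $\lambda$, let $K_\lambda$ be the tracial inductive limit. A central element of $K_\lambda$ is the limit of its expectations onto the $K_\gamma$, which lie in $Z_\gamma$. Hence $\Cent{K_\lambda}=\bigcap_{\gamma<\lambda}Z_\gamma=Z_\lambda$. Note that $K_\alpha$ is of type $\mathrm{II}_1$, and is hyperfinite when $\GG$ is amenable.

Inside $K_\alpha$ define
$$
B_\gamma=K_\gamma\vee\bigvee_{\gamma\leq\delta<\alpha}L_\delta,\qquad 1\leq\gamma\leq\alpha.
$$
This family increases, each limit term is generated by its predecessors, and $B_\alpha=K_\alpha$.

\begin{lem}\label{Wreath.Structure}
The algebra $B_\gamma$ has centre $Z_\gamma$. Writing $x_\delta$ for the image in $X_\delta$ of $x\in X_\gamma$, its central decomposition is
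\begin{equation}\label{Wreath.Fibre}
B_\gamma(x)=K_\gamma(x)\vnotimes\overline{\bigotimes_{\gamma\leq\delta<\alpha}}L_\delta(x_\delta).
\end{equation}
For $\gamma<\alpha$ we have $B_{\gamma+1}=B_\gamma\rtimes\G_\gamma$, for the free action which is $\sigma$ on $N_\gamma(x)$ and the identity on the tensor factors with $\delta>\gamma$.
\begin{proof}
The algebra $L_\delta$ commutes with $K_\delta$, and $\mathbb E_{K_\delta}$ agrees with $\mathbb E_{Z_\delta}$ on $L_\delta$. So the algebras generating $B_\gamma$ commute pairwise. For $k\in K_\gamma$ and $l_i\in L_{\delta_i}$ with $\gamma\leq\delta_1<\dots<\delta_n$, induction on $n$ gives
$$
\tau(kl_1\cdots l_n)=\tau\big(k\,\ce{Z_{\delta_1}}{l_1}\cdots\ce{Z_{\delta_n}}{l_n}\big).
$$
This is the trace on the direct integral of the factors (\ref{Wreath.Fibre}), which proves the first two claims. The algebra $B_{\gamma+1}$ is generated by $B_\gamma$ and the elements $u_U\in K_{\gamma+1}$, and these commute with $L_\delta$ for $\delta>\gamma$. The trace formula at level $\gamma+1$ shows that $\ce{B_\gamma}{u_U}=0$ when $U$ contains no units. The last claim follows.
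\end{proof}
\end{lem}

\begin{lem}\label{Wreath.Cartan}
Each $K_\gamma$ has a Cartan masa $\Delta_\gamma$.
\begin{proof}
We construct these as an increasing family in which $\NormN{\Delta_\gamma}{K_\gamma}$ also increases. Put $\Delta_1=Z_1$. Let $\Delta_{\gamma+1}$ be the Cartan masa of $N_\gamma$ which has $\Delta_\gamma(s(g))\vnotimes D$ in each leg $g$. It is preserved by $\sigma$, so is regular in $K_{\gamma+1}$. If $k\in K_{\gamma+1}$ commutes with $\Delta_{\gamma+1}$, then it commutes with the sections $x\mapsto d_{x,n}$. By (\ref{Wreath.Free}), $\ce{N_\gamma}{ku_U^*}=0$ for every bisection $U$ containing no units. Hence $k\in N_\gamma$, and so $k\in\Delta_{\gamma+1}$.

At a limit ordinal $\lambda$, the algebra $\Delta_\lambda=\bigvee_{\gamma<\lambda}\Delta_\gamma$ is regular in $K_\lambda$. It is a masa, as $\mathbb E_{K_\gamma}$ maps $\Delta_\lambda'\cap K_\lambda$ into $\Delta_\gamma$.
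\end{proof}
\end{lem}

\section{A family of masas}\label{Masa}
As in \cite{JP,WW}, we stop the shifts from normalising our masa by putting different Cartan masas in different legs. We place them at an angle, which will turn out to be an invariant.

Fix $0<\rho<1$ and a self-adjoint unitary $\tilde d\in M_2(\mathbb C)$ with $\tau(\tilde d)=0$ and $\tau(d\tilde d)=\rho$. Define $\tilde D\subset R$ and $\tilde d_{g,n}$ as before. With reference to (\ref{Wreath.L}), let $A^{(\delta)}\subset L_\delta$ be the Cartan masa with fibres
$$
A^{(\delta)}(x)=\tilde D\vnotimes\overline{\bigotimes_{g\in t^{-1}(x)\setminus\{x\}}}\big(\Delta_\delta(s(g))\vnotimes D\big).
$$
By (\ref{Wreath.Fibre}), $A=A_\rho=\bigvee_{1\leq\delta<\alpha}A^{(\delta)}$ is a Cartan masa of $B_1$. We put $B_0=A$. Over $x\in X_\gamma$ the fibre of $A$ is the tensor product of a subalgebra of $K_\gamma(x)$ with the algebras $A^{(\delta)}(x_\delta)$, $\delta\geq\gamma$.

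\begin{lem}\label{Masa.Norm}
For $1\leq\gamma<\alpha$ we have $\NormN{A}{B_{\gamma+1}}\subset B_\gamma$.
\begin{proof}
Let $a_n\in A^{(\gamma)}$ be the unitary $x\mapsto\tilde d_{x,1}\cdots\tilde d_{x,n}$. We claim that
\begin{equation}\label{Masa.Decay}
\nm{\ce{A}{bu_Ua_nu_U^*c}}_2\rightarrow0
\end{equation}
for $b,c\in B_\gamma$ and bisections $U\subset\G_\gamma$ containing no units. Take $h\in U$ and $y=t(h)$. The fibre of $u_Ua_nu_U^*$ at $y$ is $\tilde d_{h,1}\cdots\tilde d_{h,n}$. Separating off the copy of $R$ in leg $h$, write the inclusion $A(y)\subset B_\gamma(y)$ as $D\vnotimes A^\circ\subset R\vnotimes B^\circ$. If $b(y)$ and $c(y)$ are contractions in $M_2(\mathbb C)^{\otimes m}\otimes B^\circ$, then the norm in this fibre is at most $\rho^{n-m}$. Density and dominated convergence give (\ref{Masa.Decay}).

For any bisection $V$ we have $\ce{B_\gamma}{bu_Ua_nu_V^*c}=bu_Ua_nu_U^*\ce{B_\gamma}{u_Uu_V^*}c$. So, by density again, $\nm{\ce{A}{ka_nl}}_2\rightarrow0$ whenever $k,l\in B_{\gamma+1}$ and $\ce{B_\gamma}{k}=0$. If $u\in B_{\gamma+1}$ normalises $A$, then
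$$
1=\nm{\ce{A}{ua_nu^*}}_2\leq\nm{\ce{B_\gamma}{u}}_2+o(1),
$$
and so $u\in B_\gamma$.
\end{proof}
\end{lem}

From now on $\omega$ is a free ultrafilter on $\mathbb N$.

\begin{lem}\label{Masa.Rho}
The number $\rho$ is an isomorphism invariant of $A_\rho\subset B_1\subset B_2$.
\begin{proof}
For $w\in\NormN{B_1}{B_2}$ define a positive contraction on $L^2(A)$ by $T_w(a)=\ce{A}{w^*\ce{A}{waw^*}w}$, and let it act termwise on $A^\omega$. Let $\Sigma$ be the set of all $\kappa$ such that $T_w(a)=\kappa a$ for some $w$ and some non-zero $a\in A^\omega\cap B_1'$. We show that $\rho^2$ is the largest element of $\Sigma\setminus\{1\}$.

Conjugation by $w$ preserves $B_1^\omega\cap B_1'$. So does $\mathbb E_{A^\omega}$, because $A$ is regular in $B_1$. Hence the restriction of $T_w$ to $A^\omega\cap B_1'$ depends only on the coset $\Unit{B_1}w$, and we may take $w=u_U$. Then $T_w$ decomposes over $X_1$. Let $h\in U$ and $x=s(h)$, and recall that the fibres of $K_1$ are trivial. If $h$ is a unit, then the fibre of $T_w$ at $x$ is the identity. Otherwise it is the tensor product of an identity operator with one operator for each position in the legs $x$ and $h^{-1}$, and each of the latter has eigenvalues $1$ and $\rho^2$. So the spectrum of $T_w$ lies in $\{0,1,\rho^2,\rho^4,\dots\}$. Elements of $\Sigma$ are approximate eigenvalues, so lie in this set too.

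As $\G_1\neq X_1$, we can choose a unitary $w=u_U$ for which $e=s(U\setminus X_1)$ is not null. The sections $x\mapsto e(x)\tilde d_{x,n}$ define a non-zero element of $A^\omega\cap B_1'$ with eigenvalue $\rho^2$.
\end{proof}
\end{lem}

\section{Normalisers along the tower}\label{Norm}
We now show that bridges are the only source of unwanted normalisers for the algebras $B_\beta$. The argument takes place in two legs of a single fibre.

\begin{lem}\label{Norm.Legs}
Let $N=S_1\vnotimes S_2\vnotimes T$ be a tensor product of finite factors, and let $Q_i\subset S_i$ satisfy $Q_i'\cap S_i\subset Q_i$. Put $P_1=Q_1\vnotimes S_2\vnotimes T$ and $P_2=S_1\vnotimes Q_2\vnotimes T$. Suppose that $b\in N$ is a partial isometry with $q=bb^*\in\Cent{P_1}$, $b^*b\in\Cent{P_2}$ and $bP_2b^*=P_1q$. Then $\Cent{P_1}q$ is atomic, and $eNe=P_1e$ for each of its minimal projections $e$.
\begin{proof}
Let $r$ support the diffuse part of $\Cent{P_1}q$, and take unitaries $a_n$ of $\Cent{P_1}r\subset S_1$ tending weakly to $0$. Approximating $b$ by sums of elementary tensors gives $\nm{\ce{S_2}{b^*a_nb}}_2\rightarrow0$. But $b^*a_nb$ lies in $\Cent{P_2}\subset S_2$ and has $2$-norm $\nm{r}_2$. Hence $r=0$.

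If $e\leq q$ is minimal in $\Cent{P_1}$, then $f=b^*eb$ is minimal in $\Cent{P_2}$. The $P_1$--$P_2$ bimodule
$$
eL^2(N)f=eL^2(S_1)\otimes L^2(S_2)f\otimes L^2(T)
$$
is irreducible, since $e(Q_1'\cap S_1)e=\mathbb Ce$ and $f(Q_2'\cap S_2)f=\mathbb Cf$. It therefore equals its non-zero sub-bimodule $L^2(P_1)eb$. Multiplying on the right by $b^*$ gives $eL^2(N)e=L^2(P_1)e$.
\end{proof}
\end{lem}

\begin{thm}\label{Norm.Main}
If $\GG$ is admissible, then $A$ is a masa in $B_\alpha$ and $\NormN{B_\beta}{B_\alpha}''=B_{\beta+1}$ for $0\leq\beta<\alpha$.
\begin{proof}
We show by induction on $\gamma\geq1$ that $A$ is a masa in $B_\gamma$ and that $\NormN{B_\beta}{B_\gamma}''=B_{\beta+1}$ for all $\beta<\gamma$. For $\gamma=1$ this says that $A$ is Cartan in $B_1$.

Let $\gamma$ be a limit ordinal. For $\delta<\gamma$ the expectation $\mathbb E_{B_\delta}$ maps $A'\cap B_\gamma$ into $A$, so $A$ is a masa in $B_\gamma$. If $u\in\NormN{B_\beta}{B_\gamma}$ and $\beta<\delta<\gamma$, then $\ce{B_\delta}{u}$ is a partial normaliser of $B_\beta$ by Lemma \ref{Obs.Cut}. It lies in $B_{\beta+1}$ by the inductive hypothesis, and letting $\delta$ increase gives $u\in B_{\beta+1}$.

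Now assume the statement for $\gamma<\alpha$, and write $B=B_\gamma$ and $M=B_{\gamma+1}$. Lemma \ref{Masa.Norm} deals with $\beta=0$. It also shows that $A$ is a masa in $M$, as unitaries of $A'\cap M$ normalise $A$. Lemma \ref{Wreath.Structure} deals with $\beta=\gamma$. It remains to prove $\NormN{Q}{M}\subset B$ for $Q=B_\beta$ with $1\leq\beta<\gamma$.

Suppose that $u\in\NormN{Q}{M}\setminus B$. There is a bisection $U\subset\G_\gamma$ containing no units with $b=\ce{B}{uu_U^*}\neq0$. The element $v=bu_U$ satisfies $va=(uau^*)v$ for $a\in Q$, so $v=qu$ with $q\in Q'\cap M=\Cent{Q}$. The map $k\mapsto\ce{B}{ku_U^*}u_U$ is idempotent and left $B$-linear, so $q=q^2$. Thus $v$ is a partial normaliser of $Q$ with $\ce{B}{v}=0$. Moreover $b$ is a partial isometry with
$$
bb^*=q,\qquad b^*b=u_Uv^*vu_U^*,\qquad b(u_UQu_U^*)b^*=Qq.
$$

Put $Q_0=K_\beta\vee\bigvee_{\beta\leq\delta<\gamma}L_\delta\subset K_\gamma$. The fibre of $Q$ over $x\in X_\gamma$ is obtained from (\ref{Wreath.Fibre}) by replacing $K_\gamma(x)$ with $Q_0(x)$. Since $Q'\cap B\subset Q$, the algebra $Q_0(x)$ contains its relative commutant in $K_\gamma(x)$. Let $h\in U$ go from $x$ to $y$. Singling out the legs $y$ and $h$, we can write $B(y)=K_\gamma(y)\vnotimes K_\gamma(x)\vnotimes T$ with
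$$
Q(y)=Q_0(y)\vnotimes K_\gamma(x)\vnotimes T,\qquad (u_UQu_U^*)(y)=K_\gamma(y)\vnotimes Q_0(x)\vnotimes T.
$$
Apply Lemma \ref{Norm.Legs} to $b(y)$, and symmetrically to $b(y)^*$, for almost every $h\in U$. It shows that $vv^*$ and $v^*v$ are sums of $Z_\gamma$-atoms of $\Cent{Q}$, and that these are saturated in $B$. Some cut-down of $v$ is then a bridge. The inductive hypothesis lets us apply Lemma \ref{Obs.Bridge}, which contradicts admissibility.
\end{proof}
\end{thm}

\begin{proof}[Proof of Theorem \ref{Intro.Main}(i).]
Necessity is Proposition \ref{Obs.Nec}. If $\GG$ is admissible, then Theorem \ref{Norm.Main} and Lemma \ref{Wreath.Structure} show that $A\subset B_\alpha$ has tower $\GG$. When $Z_\alpha=\mathbb C$ the algebra $B_\alpha$ is already a \IIi factor. In general pass to the \IIi factor $B_\alpha*R$, in which every normaliser of a diffuse subalgebra of $B_\alpha$ lies in $B_\alpha$ \cite[Theorem 1.1]{IPP}.
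\end{proof}

\section{Subalgebras in generic position}\label{Gen}
To place $B_\alpha$ in a given factor without creating normalisers, we move it by a generic automorphism. Category arguments in $\Aut(R)$ were used in \cite{IPP,Vaes} to make group actions and fusion algebras free. The result needed here allows any index and any centre.

For an algebra $B$ with centre $Z$, let $\Aut_Z(B)$ be the group of automorphisms fixing $Z$ pointwise. It is Polish for pointwise $\nm{\cdot}_2$-convergence.

\begin{thm}\label{Gen.Main}
Let $Q\subset B\subset M$ with $Q'\cap B\subset Q$ and $B'\cap M\subset B$, where $B$ is hyperfinite of type \IIi with centre $Z$. If this triple has a bridge, then $\NormN{\theta(Q)}{M}\not\subset B$ for every $\theta\in\Aut_Z(B)$. If it has none, then $\NormN{\theta(Q)}{M}\subset B$ for a comeagre set of $\theta\in\Aut_Z(B)$.
\end{thm}

We first record an algebraic lemma, which needs no separability. The commutator calculation is familiar from Herstein's work on Lie ideals \cite{Herstein}.

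\begin{lem}\label{Gen.Split}
Let $C$ and $N$ be von Neumann subalgebras of a tracial algebra, and suppose that $\Unit{C}$ normalises $N$. Then there is a projection $z\in\Cent{N}\cap C'$ with $zC\subset N$ and $(1-z)N\subset C'$.
\begin{proof}
Differentiation gives $[c,y]\in N$ for $c\in C$ and $y\in N$. Applying $\mathbb E_N$ shows that $c^\circ=c-\ce{N}{c}$ commutes with $N$. In particular $\Cent{N}\subset C'$. Since $2[c,y]c=[c^2,y]-[c,[c,y]]\in N$, the element $[c,y]c^\circ$ lies in $N$. It is also orthogonal to $N$, so vanishes. Polarising,
\begin{equation}\label{Gen.Polar}
[c,y]k^\circ+[k,y]c^\circ=0,\qquad c,k\in C,\ y\in N.
\end{equation}
Let $z_c$ be the unit of the weakly closed ideal of $N$ generated by $[c,N]$. From $[c,N]c^\circ=0$ we get $z_cc^\circ=0$. Multiplying (\ref{Gen.Polar}) by $z_c$ gives $[c,N]k^\circ=0$, and so $z_ck^\circ=0$ for all $k\in C$. Take $z=\bigvee_cz_c$.
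\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{Gen.Main}.]
Each $\theta\in\Aut_Z(B)$ sends every projection to one unitarily equivalent to it in $B$. So $\theta(Q)\subset B\subset M$ has a bridge exactly when $Q\subset B\subset M$ does. This proves the first assertion. For the second, we show that for generic $\theta$ any normaliser of $\theta(Q)$ outside $B$ produces a bridge.

Since $B\cong Z\vnotimes R$, there are increasing full matrix algebras $R_n\subset B$ which together with $Z$ generate $B$. Put $C_n=R_n'\cap B$ and $C=B'\cap B^\omega$. Then $C$ contains $\prod_\omega C_n$, and so is of type $\mathrm{II}_1$. We have $C_n'\cap M=R_n\vee(B'\cap M)=R_n\vee Z$. As relative commutants commute with ultraproducts,
\begin{equation}\label{Gen.Comm}
C'\cap M^\omega\subset\textstyle\prod_\omega(R_n\vee Z)\subset B^\omega.
\end{equation}

For a contraction $x\in M$ consider the functions
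$$
\phi_x(\theta)=\sup_a\nm{[x,\theta(a)]}_2,\qquad \psi_x(\theta)=\sup_a\nm{x\theta(a)x^*-\ce{\theta(Q)}{x\theta(a)x^*}}_2,
$$
where $a$ runs through the unit ball of $Q$. Since $\mathbb E_{\theta(Q)}=\theta\,\mathbb E_Q\,\theta^{-1}\mathbb E_B$, these are bounded suprema of continuous functions. Being lower semicontinuous, each is continuous at a comeagre set of points. They are $2$-Lipschitz in $x$ for $\nm{\cdot}_2$, uniformly in $\theta$. By separability there is a comeagre set of $\theta$ at which all of them are continuous.

Fix such a $\theta$ and write $Q$ for $\theta(Q)$. Every $u\in\Unit{C}$ lifts to unitaries $u_n\in B$ with $\mathrm{Ad}(u_n)\circ\theta\rightarrow\theta$ along $\omega$. Continuity of $\phi_x$, $\psi_v$ and $\psi_{v^*}$ therefore gives, for all $u\in\Unit{C}$,
\begin{align}
u^*xu&\in(Q^\omega)'\cap M^\omega&&\textrm{for }x\in Q'\cap M,\label{Gen.1}\\
u^*vu&\in\NormN{Q^\omega}{M^\omega}&&\textrm{for }v\in\NormN{Q}{M}.\label{Gen.2}
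\end{align}
The rest of the proof has three steps.
\begin{enumerate}
\item \emph{$Q'\cap M\subset Q$.} Let $N$ be generated by the elements in (\ref{Gen.1}), and take $z$ from Lemma \ref{Gen.Split}. By (\ref{Gen.Comm}) we have $z\in B^\omega$. So $zC$ lies in $(Q^\omega)'\cap B^\omega=\Cent{Q}^\omega$, which is abelian. As $C$ is of type $\mathrm{II}_1$, this forces $z=0$. Hence $Q'\cap M\subset C'\cap M\subset B$, and the claim follows. It also follows that $(Q^\omega)'\cap M^\omega\subset Q^\omega$.

\item Let $v\in\NormN{Q}{M}$. By Lemma \ref{Obs.Cut}, $v-\ce{B}{v}=qv$ for a projection $q\in\Cent{Q}$. \emph{We claim that $qC\subset Q^\omega$.}

For $u\in\Unit{C}$, the unitary $w_u=u^*vuv^*$ normalises $Q^\omega$ by (\ref{Gen.2}). By Lemma \ref{Obs.Cut}, $\ce{Q^\omega}{w_u}w_u^*$ is a projection. It depends norm continuously on $u$ and equals $1$ at $u=1$. As $\Unit{C}$ is norm connected, it always equals $1$, so $w_u\in Q^\omega$. Now let $N\subset Q^\omega$ be generated by the $w_u$. The identity $u_2^*w_{u_1}u_2=w_{u_1u_2}w_{u_2}^*$ shows that $\Unit{C}$ normalises $N$. Take $z$ from Lemma \ref{Gen.Split} and put $e=1-z$.

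Let $a,b\in C$ be anticommuting self-adjoint unitaries, and put $u=(1+ia)/\sqrt2$. Then $(1+ia)w_u=1+iaw_a$, so
$$
(ew_u-e)+ia(ew_u-ew_a)=0.
$$
Both brackets commute with $C$, so conjugating by $b$ shows that both vanish. Thus $ew_a=e$, which says that $ev$ commutes with $a$. Every self-adjoint unitary in a type \IIi algebra is a product of two such elements $a$, as one sees by halving its spectral projections. Therefore $ev\in C'\cap M^\omega\subset B^\omega$. Since $e\in B^\omega$, we get $eqv=ev-\ce{B^\omega}{ev}=0$. So $q\leq z$ and $qC=qzC\subset Q^\omega$.

\item \emph{A projection $q\in\Cent{Q}$ with $qC\subset Q^\omega$ is a sum of saturated projections.}

The algebra $(\Cent{Q}q)^\omega$ commutes with $qC$, hence with $C$, and so lies in $\prod_\omega(R_n\vee Z)$. Let $r\leq q$ be the part of $q$ containing no non-zero $Z$-atom of $\Cent{Q}$. The exponential functions in $\Cent{Q}r\cong Zr\vnotimes L^\infty[0,1]$ are unitaries $a_m$ with $\nm{\ce{Z}{a_mb}}_2\rightarrow0$ for every $b\in B$. Taking $b$ to be the matrix units of $R_n$, we find $m_n$ with $\nm{\ce{R_n\vee Z}{a_{m_n}}}_2<1/n$. The element $(a_{m_n})_n$ then both belongs to and is orthogonal to $\prod_\omega(R_n\vee Z)$. Hence $r=0$, and $q$ is a sum of $Z$-atoms.

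Let $p\leq q$ be a $Z$-atom, and consider the projection $\xi=pe_Q$ in the basic construction $\langle B,e_Q\rangle$ on $L^2(B)$. For $u\in\Unit{B}$,
$$
\nm{u\xi u^*-\xi}_{2,\Tr}^2=2\tau(p)-2\nm{\ce{Q}{pup}}_2^2.
$$
As $pC\subset Q^\omega$, the supremum of this over $u\in\Unit{C_n}$ tends to $0$ along $\omega$. Averaging over $\Unit{C_n}$ gives contractions $\xi_n$ converging to $\xi$ along $\omega$ in $\nm{\cdot}_{2,\Tr}$, hence strongly, with
$$
\xi_n\in C_n'\cap\langle B,e_Q\rangle=R_n\vee(B'\cap\langle B,e_Q\rangle)=R_n\vee J\Cent{Q}J.
$$
Here $J$ is the canonical conjugation. Any $y\in pBp$ commutes with $\Cent{Q}$, since $\Cent{Q}p=Zp$. So $Jy^*J$ commutes with each $\xi_n$, and hence with $\xi$. Evaluating at the trace vector gives $p\ce{Q}{y}=y$. Thus $p$ is saturated.
\end{enumerate}
If $v\in\NormN{Q}{M}\setminus B$, then $v-\ce{B}{v}$ is a non-zero partial normaliser of $Q$ orthogonal to $B$. Steps 2 and 3, applied to $v$ and to $v^*$, show that both its support projections are sums of saturated projections. Some cut-down of it is a bridge.
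\end{proof}

\begin{prop}\label{Gen.Embed}
Let $P$ be a diffuse hyperfinite algebra and let $\mathcal Q$ be a countable family of diffuse subalgebras $Q\subset P$ with $Q'\cap P\subset Q$. Then $P$ embeds in any separable \IIi factor $M$ in such a way that $\NormN{Q}{M}\subset P$ for all $Q\in\mathcal Q$.
\begin{proof}
By \cite{Connes}, $P$ is a countable weighted direct sum of algebras $P_i=M_{n_i}(\mathbb C)\otimes\VN{H_i}$, where each $H_i$ is $\Z$, $\Z\wr\Z$ or $\Z\times(\Z\wr\Z)$. Put $\Gamma_i=\Z\wr H_i$ and $S_i=M_{n_i}(\mathbb C)\otimes\VN{\Gamma_i}\cong R$. Let $S=\bigoplus_iS_i\supset P$, with the same weights.

As $H_i$ is torsion free, $gH_ig^{-1}\cap H_i=1$ for $g\in\Gamma_i\setminus H_i$. So $gH_ig'\cap H_i$ has at most one element for such $g$ and any $g'$. It follows that $\nm{\ce{P}{xa_ny}}_2\rightarrow0$ whenever $x,y\in S$, $\ce{P}{x}=0$ and $a_n\in\Unit{P}$ tends weakly to $0$. Taking the $a_n$ in $Q$, we see that each $u\in\NormN{Q}{S}$ has $1=\nm{\ce{P}{ua_nu^*}}_2\leq\nm{\ce{P}{u}}_2+o(1)$. Thus $\NormN{Q}{S}\subset P$, and in particular $Q'\cap S\subset Q$.

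Next, if $p\in P_i$ is a non-zero projection and $g\in\Gamma_i\setminus H_i$, then $pu_gp$ is orthogonal to $P_i$ and has the same $2$-norm as $\ce{M_{n_i}(\mathbb C)}{p}\neq0$. So no non-zero projection of $\Cent{Q}$ is saturated in $S$, or in any larger algebra.

Identify $S$ with $\bigoplus_ie_iRe_i\subset R$ for a partition of unity $(e_i)$ with the correct traces. Then $S'\cap R\subset S$, and none of the triples $Q\subset S\subset R$ has a bridge. By Theorem \ref{Gen.Main}, after moving $P$ by an automorphism of $S$ we have $\NormN{Q}{R}\subset P$ for all $Q\in\mathcal Q$. Finally, $R$ embeds in $M$ with $R'\cap M=\mathbb C$ by \cite{Popa.Kadison}. A second application of Theorem \ref{Gen.Main}, to the triples $Q\subset R\subset M$, completes the proof.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{Intro.Main}(ii) and (iii).]
By Proposition \ref{Obs.Nec} it suffices to prove (iii). As $\GG$ is amenable, $B_\alpha$ is hyperfinite. For each $\rho$, apply Proposition \ref{Gen.Embed} to $P=B_\alpha$ and the family $(B_\beta)_{0\leq\beta\leq\alpha}$ with $B_0=A_\rho$. By Theorem \ref{Norm.Main}, $A_\rho$ becomes a masa of the given factor with $\Normo{A_\rho}{\beta}=B_\beta$ for $\beta\leq\alpha$, and $B_\alpha$ is singular. So $A_\rho$ has length $\alpha$ and tower $\GG$. An automorphism carrying $A_\rho$ to $A_{\rho'}$ also matches the next two terms of their chains, so $\rho=\rho'$ by Lemma \ref{Masa.Rho}.
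\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro.Top}.]
Consider any masa of $P$ whose chain $(B_\beta)_{0\leq\beta\leq\alpha}$ inside $P$ has tower $\GG$ and ends at $P$. Theorem \ref{Norm.Main} provides such a masa for each $\rho$. No non-zero projection of $B_0$ is saturated in $P$. For $1\leq\beta<\alpha$, Lemma \ref{Obs.Sat} shows that the non-zero saturated projections of $Z_\beta$ are the atoms of $\mu_\beta$ in $F_\beta$.

We claim that $B_\beta\subset P\subset M$ has a bridge exactly when such an atom exists and $P$ is not singular. Given such an atom $p$ and $u\in\NormN{P}{M}\setminus P$, we have $\ce{P}{u}=0$ by Lemma \ref{Obs.Cut}. After multiplication by a unitary of $P$, $u$ commutes with $p$, and $up$ is a bridge. Conversely, let $v$ be a bridge. Choose a finite system of matrix units $(e_{ij})$ in $P$ with $\sum_ie_{ii}=1$ and $e_{11}\leq v^*v$, and choose $b\in\Unit{P}$ with $bve_{11}v^*b^*=e_{11}$. Then $\sum_ie_{i1}bve_{1i}$ is a unitary normalising $P$ and orthogonal to $P$. This proves the claim.

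If the condition of the theorem fails, then some $B_\beta$ with $\beta<\alpha$ has a normaliser in $M\setminus P$, whichever masa we began with. So the required masa does not exist. If the condition holds, then there are no bridges, and Theorem \ref{Gen.Main} gives $\theta\in\Aut(P)$ with $\NormN{\theta(B_\beta)}{M}\subset P$ for all $\beta<\alpha$. The resulting masas $\theta(A_\rho)$ have the required properties, and are pairwise non-conjugate by Lemma \ref{Masa.Rho}.
\end{proof}

\section{The first step}\label{Zero}
Following \cite{WW}, we have left the equivalence relation $\G_0$ of the Cartan inclusion $A\subset\Normo{A}{1}$ out of the tower. In the absence of amenability it is subject to rigidity phenomena. For instance, if $\G_0$ comes from a free ergodic action of $\mathbb F_2$, then $\Normo{A}{1}=A\rtimes\mathbb F_2$. This factor has a unique Cartan masa up to unitary conjugacy \cite{PV}, so $A$ has length $1$. In the amenable case $\G_0$ can be included.

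\begin{prop}
Let $\GG$ be an admissible amenable tower of length $\alpha$. Let $\mathcal R$ be an amenable countable pmp equivalence relation on a non-atomic standard probability space $X_0$, whose algebra of invariant functions is $Z_1$. Let $f\in Z_1$ be the union of the finite classes. A given separable \IIi factor contains a masa with tower $\GG$ and with $\G_0\cong\mathcal R$ over $Z_1$ if and only if $f\in Z_\alpha$ and, for $1\leq\beta<\alpha$, the restriction of $\G_\beta$ to $f$ consists of units.
\begin{proof}
Let $A$ be such a masa and put $B_\beta=\Normo{A}{\beta}$. Then $B_1f$ is of type I and $B_1(1-f)$ is of type $\mathrm{II}_1$. We show by induction that $f\in Z_\beta$ and $B_\beta f=B_1f$ for all $\beta\geq1$, limit steps being clear. Given this for $\beta$, the projection $f$ supports the type I part of $B_\beta$, so commutes with every normaliser $u$ of $B_\beta$. Masas in a finite type I algebra are unitarily conjugate \cite{Kadison}. Hence $buf$ is a partial normaliser of $A$ for some $b\in\Unit{B_1}$, and $uf\in B_1$. This completes the induction and proves necessity.

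Conversely, under the stated conditions $f\neq1$, and the restriction of $\GG$ to $1-f$ is an admissible amenable tower. Let $A\subset B_\alpha$ be the inclusion which Theorem \ref{Norm.Main} gives for it. The relation of $A\subset B_1$ is amenable, has infinite classes, and has $Z_1(1-f)$ as its invariant algebra. By \cite{CFW} and Dye's theorem \cite{Dye}, these properties determine a pmp relation up to isomorphism over its invariant algebra. So this relation is the restriction of $\mathcal R$ to $1-f$. The masa $L^\infty(X_0)f\oplus A$ of the diffuse hyperfinite algebra $\VN{\mathcal R}f\oplus B_\alpha$ therefore has the required data, and Proposition \ref{Gen.Embed} places its chain in the given factor.
\end{proof}
\end{prop}

\end{document}
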